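\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Grass}{\mathrm{Grass}}
\newcommand{\Levalg}{\mathrm{LevAlg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\F}{\mathcal F}

\title{Components of families of height three level algebras,\\ without uniform position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R=k[x,y,z]$, with $k$ algebraically closed, and let $\Levalg(H)$ be the family of Artinian level quotients of $R$ with Hilbert function $H$. M.~Boij and A.~Iarrobino found Hilbert functions $H(c)$, $c\ge3$, of type three for which, in characteristic zero, $\Levalg(H(c))$ has more than $(1-1/\sqrt2)c$ irreducible components, and they computed the dimensions of these components.

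We give an elementary proof that works in every characteristic (Theorem~\ref{main}). The hard step, the existence of the algebras, is reduced to the expansion of one determinant and the primality of an ideal generated by two binomials.

The original statement also places a whole stratum of $\Levalg(H(c))$ inside each component. We prove this for $c\le6$ and show that it is false for every $c\ge7$, where it has to be restricted to the part of the stratum lying over general pencils (Proposition~\ref{strata}).
\end{abstract}

\section{Introduction}
Section~\ref{context} recalls earlier work. Section~\ref{ranks} contains the fact from linear algebra on which the proof rests, and Section~\ref{param} describes level algebras by bilinear forms. The results are outlined in Section~\ref{results}.

Throughout, $k$ is an algebraically closed field of any characteristic and $R=k[x,y,z]$. We write $r_i=\dim R_i$, so $r_i=\binom{i+2}{2}$ for $i\ge0$ and $r_i=0$ for $i<0$. A graded Artinian algebra $A=R/I$ is \emph{level} of socle degree $j$ if its socle is $A_j$; its \emph{type} is then $\dim A_j$.

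\subsection{Reducible families of level algebras.}\label{context}
The family $\Levalg(H)$ is irreducible in two variables (see \cite{ChGe}), and also for Gorenstein algebras in three variables \cite{Di}. In more variables, Boij constructed reducible families of Gorenstein algebras \cite{Bj}. For level algebras in three variables, J.~O.~Kleppe gave a reducible example of type two \cite[Example 49]{Kle}. Boij and Iarrobino gave examples of types three and four, and their main theorem shows that in type three the number of components is unbounded \cite[Theorem 2.10]{BI}. We know of no other proof of that theorem.

The difficulty is to show that certain one-dimensional rings have level quotients whose Hilbert functions reach the obvious upper bound. Such bounds are not always reached: J.~Migliore, R.~Mir\'o-Roig and U.~Nagel give counterexamples among quotients of general Artinian complete intersections, and relate the question to Fr\"oberg's conjecture \cite[\S2]{MMN}. The existence proof in \cite[Lemma 2.9]{BI} selects a subset of a union of two complete intersections and divides it into three nearly equal parts, each with generic Hilbert function. It uses J.~Harris's uniform position theorem \cite{Ha}, an incidence correspondence between Hilbert schemes of points, estimates on the sizes of the parts, and results of \cite{IK} on Gorenstein quotients of coordinate rings of points. None of these is needed below.

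\subsection{Bilinear forms of maximal rank.}\label{ranks}
The following classical lemma is familiar from H.~Flanders's work on spaces of matrices of bounded rank \cite{Fl}.

\begin{lemma}\label{flanders}
Let $\varphi,\psi:V\times V'\to K$ be bilinear forms on finite-dimensional spaces over an infinite field $K$, with $\rank(\varphi+\tau\psi)\le\rank\varphi$ for all $\tau\in K$. If $g$ is in the left kernel of $\varphi$ and $w$ is in its right kernel, then $\psi(g,w)=0$.
\end{lemma}
\begin{proof}
Let $\rho=\rank\varphi$. Choose $\rho$ vectors in each space on which the matrix of $\varphi$ is the identity, and append $g$ and $w$. The resulting minor of $\varphi+\tau\psi$ has size $\rho+1$, so it vanishes for all $\tau$. Its coefficient of $\tau$ is $\psi(g,w)$.
\end{proof}

\subsection{Parametrization by linear functionals.}\label{param}
We give $\Levalg(H)$ its usual topology, as a locally closed subset of the product of the Grassmannians parametrizing the spaces $I_i\subset R_i$. A triple $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of linear functionals on $R_j$ defines bilinear forms
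\[
\varphi^i_\lambda:(R_{j-i})^3\times R_i\longrightarrow k,\qquad
(g,w)\longmapsto\sum_{\nu=1}^3\lambda_\nu(g_\nu w),\qquad 0\le i\le j.
\]
Their right kernels, together with all forms of degree greater than $j$, make up an ideal $I(\lambda)$. It is the largest homogeneous ideal on whose degree $j$ part $\lambda$ vanishes. Hence, if $\lambda$ vanishes on $J_j$ for a homogeneous ideal $J$, then
\begin{equation}\label{bound}
\dim(R/I(\lambda))_i=\rank\varphi^i_\lambda\le\min\{\dim(R/J)_i,\ 3r_{j-i}\}.
\end{equation}
The level algebras of type three and socle degree $j$ are exactly the $R/I(\lambda)$ with $\lambda_1,\lambda_2,\lambda_3$ independent, and they correspond bijectively to the spans $\langle\lambda\rangle=I_j^\perp\subset R_j^*$ (Macaulay duality). Kernels of constant rank form vector bundles, so a family of such spans with $\rank\varphi^i_\lambda=H_i$ for all $i$ gives a morphism to $\Levalg(H)$.

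\subsection{Results.}\label{results}
For $R/I\in\Levalg(H(c))$ the space $I_c$ is a pencil of plane curves. Let $\F_a$ be the stratum where the base curve of this pencil has degree $a$. Theorem~\ref{main} gives a component $Y_a$ with general member in $\F_a$, and its dimension, for $a=0$ and for $\sqrt{(c^2-1)/2}\le a<c$. The Hilbert functions, the families, and the idea of separating the components by base curves and dimensions are all due to Boij and Iarrobino.

What is new is the existence proof, Lemma~\ref{exist}. By Lemma~\ref{flanders}, a strict inequality in \eqref{bound} for general $\lambda$ produces zero divisors. But over the field $k(s,t)$ a complete intersection in the plane can be a single closed point, and then its coordinate ring is a domain. This irreducibility is also the first step in the usual proof of uniform position; here it is the only one required.

One point of wording needs care. As printed, \cite[Theorem 2.10]{BI} says that all of $\F_a$ is an open subset of $Y_a$, while the proof there treats the algebras lying over a general pencil of the stratum. We show that $\F_a\cap Y_a$ is open in $Y_a$ and contains every algebra of $\F_a$ whose base curve is reduced and irreducible. We also show that the printed statement holds if and only if $c\le6$. These questions about whole strata occupy Section~\ref{whole}, which is not used in the proof of Theorem~\ref{main}.

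\section{The families $\Levalg(H(c))$ and their components}

\subsection{Level algebras with Hilbert function $H(c)$.}

\begin{definition}
Fix $c\ge3$. Put $j=2c-1$, $n=\bigl\lceil\sqrt{(c^2-1)/2}\,\bigr\rceil$, and
\[
T_i=r_i-2r_{i-c},\qquad H(c)_i=\min\{T_i,\ 3r_{j-i}\},\qquad 0\le i\le j.
\]
\end{definition}

Expanding gives $T_{2c-m}-3r_{m-1}=c^2-1-2m^2$ for $1\le m\le c$, and clearly $T_i<3r_{j-i}$ for $i<c$. Thus $T_j=c^2$ and
\begin{equation}\label{phases}
H(c)_i=T_i\ \text{ for } i\le 2c-n,\qquad H(c)_i=3r_{j-i}\ \text{ for } i>2c-n.
\end{equation}
Since $c\ge3$, we have $2\le 2c/3\le n\le c-1$. In particular
\begin{equation}\label{small}
2(c-a)\le n\quad\text{whenever } a\ge n.
\end{equation}

We use homogeneous ideals $L$ with the Hilbert function of a complete intersection of two forms of degree $b$:
\begin{equation}\label{ci}
\dim(R/L)_i=r_i-2r_{i-b}+r_{i-2b}\quad\text{for all } i.
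\end{equation}
This number is $b^2$ for $i\ge2b-2$. The case $b=0$, $L=R$ is allowed. The next lemma holds over any field.

\begin{lemma}\label{sequence}
Let $1\le a\le c$ and $b=c-a$, let $L$ satisfy \eqref{ci}, and let $q\in R_a$ and $h\in R_{2c-a}$ be coprime. Put $J=qL+(h)$ and $P=(q,h)$. For $i\le j$ the sequence
\begin{equation}\label{exact}
0\longrightarrow(R/L)_{i-a}\xrightarrow{\ q\ }(R/J)_i\longrightarrow(R/P)_i\longrightarrow0
\end{equation}
is exact, and $\dim(R/J)_i=T_i$.
\end{lemma}
\begin{proof}
For exactness only the injectivity needs proof. If $qf\in J_i$, then $h$ divides $f-l$ for some $l\in L_{i-a}$. As $i-a<\deg h$, we get $f=l$. The outer terms have dimensions $r_{i-a}-2r_{i-c}+r_{i-2c+a}$ and $r_i-r_{i-a}-r_{i-2c+a}$, with sum $T_i$.
\end{proof}

\begin{lemma}\label{exist}
Let $n\le a\le c$ and $b=c-a$. Let $W$ be a set of $b^2$ points of the affine plane $z=1$ whose homogeneous ideal $L$ satisfies \eqref{ci}. Then there are coprime forms $q\in R_a$ and $h\in R_{2c-a}$ such that $R/(qL+(h))$ has a level quotient with Hilbert function $H(c)$.
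\end{lemma}
\begin{proof}
Extend scalars to the rational function field $K=k(s,t)$, take
\[
q=x^a-sz^a,\qquad h=y^{2c-a}-tz^{2c-a},
\]
and define $J$ and $P$ as in Lemma~\ref{sequence}. \emph{The ideal $P$ is prime.} Indeed, $R/P$ is free over $K[z]$, so $z$ is a nonzerodivisor and we may set $z=1$. The ring obtained is a localization of the domain $k[s,t,x,y]/(x^a-s,\,y^{2c-a}-t)\cong k[x,y]$.

Let $\Lambda$ be the set of functionals $\mu$ on $R_j$ that vanish on $J_j$ and satisfy
\[
\mu(qf)=\sum_{\xi\in W}f(\xi)\qquad\text{for all } f\in R_{j-a}.
\]
By \eqref{exact}, $\Lambda$ is non-empty and is a translate of $P_j^\perp$. Choose $\lambda$ in the affine space $\Lambda^3$ so that the ranks of all the $\varphi^i_\lambda$ are as large as possible; these are finitely many non-empty open conditions. Put $I=I(\lambda)$, which contains $J$.

First let $i$ be $2c-n$ or $2c-n+1$. Then $d=j-i$ is $n-1$ or $n-2$, so \eqref{small} gives
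\[
2b-2\le d<a.
\]
Suppose that $\rank\varphi^i_\lambda<3r_d$. Then the left kernel contains some $g\ne0$, say with $g_1\ne0$, and $g_1\notin P$ because $d<a$. Let $w\in I_i$. For each $\mu\in P_j^\perp$, Lemma~\ref{flanders} with $\psi=\varphi^i_{(\mu,0,0)}$ gives $\mu(g_1w)=0$. Thus $g_1w\in P$, and so $w\in P$. Writing $w=qw'+hw''$, we find
\[
0=\lambda_1(fw)=\sum_{\xi\in W}f(\xi)w'(\xi)\qquad\text{for all } f\in R_d.
\]
Since $\dim(R/L)_d=b^2$, the values of $f$ on $W$ are arbitrary. Hence $w'\in L$ and $w\in J$. This shows that $\varphi^i_\lambda$ has rank $3r_d$ or $T_i$. By \eqref{bound}, its rank is $H(c)_i$.

The other degrees follow on multiplying by powers of $z$. By \eqref{phases}, the left kernel is zero for $i=2c-n+1$, hence also for larger $i$. Likewise $I_i=J_i$ for $i=2c-n$, hence also for smaller $i$, because by \eqref{exact} multiplication by $z$ on $R/J$ is injective in degrees below $j$. So $R/I$ has Hilbert function $H(c)$.

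Finally, give $s,t$ values in $k$ at which the coordinates of $\lambda$ are defined and, for each $i$, a minor of $\varphi^i_\lambda$ of size $H(c)_i$ stays nonzero. The forms $q,h$ remain coprime and $\lambda$ still vanishes on $J_j$. By \eqref{bound} and Lemma~\ref{sequence}, the ranks remain equal to $H(c)_i$.
\end{proof}

\subsection{The components.}
Let $R/I\in\Levalg(H(c))$. By \eqref{phases}, $\dim I_i=2r_{i-c}$ for $i\le2c-n$. In particular $I_c=q\langle u,v\rangle$, where $q$ has some degree $a<c$ and $u,v$ are coprime of degree $b=c-a$. If $a\ge n$, then counting the Koszul relation of $u,v$ gives
\begin{equation}\label{generators}
I_i=(qu,qv)_i\ \text{ for } i<2c-a,\qquad I_{2c-a}=(qu,qv)_{2c-a}\oplus\langle h\rangle,
\end{equation}
where the class $\bar h$ of $h$ modulo $(qu,qv)$ is unique up to a scalar.

\begin{definition}
For $0\le a<c$, let $\F_a\subset\Levalg(H(c))$ be the set where $\deg\gcd(I_c)=a$. Put $\F_0^\circ=\F_0$. For $a\ge n$, let $\F_a^\circ\subset\F_a$ be the subset where $\gcd(I_{2c-a})=\gcd(q,h)$ is $1$.
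\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 2.10]{BI}}]\label{main}
Let $c\ge3$, and let $a=0$ or $\sqrt{(c^2-1)/2}\le a<c$. The closure $Y_a$ of $\F_a^\circ$ is an irreducible component of $\Levalg(H(c))$, in which $\F_a^\circ$ and $\F_a\cap Y_a$ are non-empty and open. These components are distinct, and
\[
\dim Y_0=4c^2+3c-11,\qquad \dim Y_a=4c^2+3c-12+(c-a)^2\quad(a\ne0).
\]
Thus $\Levalg(H(c))$ is reducible, with at least $c-n+1>(1-1/\sqrt2)c$ components.
\end{theorem}
\begin{proof}
Let $S_0\subset\Grass(2,R_c)$ be the open set of pencils without common factor; it has dimension $2(r_c-2)=c^2+3c-2$. For $a\ge n$, let $S_a$ be the set of triples $(\langle q\rangle,\langle u,v\rangle,\langle\bar h\rangle)$ of the degrees above, with $\gcd(u,v)=\gcd(q,h)=1$. It is open in a projective bundle over an open subset of $\mathbb P(R_a)\times\Grass(2,R_b)$, so it is irreducible of dimension
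\[
(r_a-1)+2(r_b-2)+(r_{2c-a}-2r_b)=c^2+3c-3+b^2.
\]
A point of $S_a$ determines an ideal $J$, generated by the pencil if $a=0$ and by $qu,qv,h$ otherwise. By Lemma~\ref{sequence} (with $L=R$ in the first case), $\dim(R/J)_i=T_i$ for $i\le j$. So the three-dimensional subspaces of $J_j^\perp$ form a bundle over $S_a$ with fibre $\Grass(3,c^2)$.

By \eqref{bound}, the Hilbert function equals $H(c)$ on an open subset of this bundle. That subset is non-empty by Lemma~\ref{exist}: take $W=\emptyset$ for $S_0$, and a $b\times b$ grid for the other $S_a$. By \eqref{phases} and \eqref{generators}, it maps bijectively onto $\F_a^\circ$. Hence $\F_a^\circ$ is irreducible of dimension $\dim S_a+3(c^2-3)$, which is the stated number. For $a\ne0$, its general member has $q$ irreducible.

The subspaces in $\Grass(m,R_i)$ having a common divisor of degree $e$ form a closed set, namely the image of $\mathbb P(R_e)\times\Grass(m,R_{i-e})$. So $\deg\gcd(I_i)$ is upper semicontinuous. In particular $\F_0$ is open, and $Y_0$ is a component.

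Now let $a\ge n$, let $Y$ be a component containing $\F_a^\circ$, and let $e$ be the least value of $\deg\gcd(I_c)$ on $Y$. Then $\F_e\cap Y$ is open and dense in $Y$, so every pencil coming from $Y$ has a common divisor of degree $e$. Taking $q$ irreducible shows that $e=0$ or $e=a$. If $e=0$, then $\F_a^\circ\subset Y_0\setminus\F_0$, which is impossible since $\dim\F_a^\circ\ge\dim Y_0$. So $e=a$. Then $\F_a\cap Y$ and its open subset $\F_a^\circ$ are open in $Y$, and $Y=Y_a$. The value of $e$ distinguishes the components.
\end{proof}

\subsection{The whole strata $\F_a$.}\label{whole}
It remains to compare $\F_a$ with $\F_a\cap Y_a$. For $a=0$ they coincide.

\begin{proposition}\label{strata}
Let $n\le a<c$.
\begin{enumerate}[A.]
\item For every member of $\F_a$, the form $q$ does not divide the form $h$ of \eqref{generators}. Hence $\F_a^\circ$ contains all members of $\F_a$ with $q$ irreducible.
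\item If $c\le6$, then $\F_a\subset Y_a$, so all of $\F_a$ is open in $Y_a$.
\item If $c\ge7$, then $\dim\F_{c-1}\ge\dim Y_{c-1}+2$, so no irreducible component contains $\F_{c-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
A. Suppose that $h=qh'$, so $\deg h'=2b$. Let $Q=R/(u,v)$ and let $\ell$ be a linear nonzerodivisor on $Q$. Then $\ell Q_m=Q_{m+1}$ for $m\ge2b-2$. So $h'\equiv\ell w$ modulo $(u,v)$ for some $w\in R_{2b-1}$, and by \eqref{small} we have $wQ_a=h'Q_{a-1}$. This gives $qwR_a\subset I_j$, and $qw\in I$ since $R/I$ is level. Now \eqref{generators} yields $w\in(u,v)$, so $h\in(qu,qv)$, a contradiction.

\smallskip
B. Here $a=n=c-1$. Let $X$ be the irreducible variety of tuples $(q,u,v,h,\lambda)$, where $0\ne q\in R_a$, the linear forms $u,v$ are independent, $h\in R_{c+1}\setminus(qu,qv)$, and the triple $\lambda$ vanishes on $(qu,qv)_j$. The vanishing of $\lambda$ on $hR_{a-1}$ is given by $3r_{a-1}$ equations. In their zero set, the locus $X'$ where $R/I(\lambda)$ has Hilbert function $H(c)$ is open, by \eqref{bound} and \eqref{phases}. So every component of $X'$ has codimension at most $3r_{a-1}$ in $X$. Since $X'$ maps onto $\F_a$, it suffices to show that, for each $e\ge1$, the part of $X'$ where $\deg\gcd(q,h)=e$ has larger codimension in $X$.

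By part A we may assume $e\le c-2$, and then $3e\le2c$. The pairs $(q,h)=(pq',ph')$ with greatest common divisor $p$ of degree $e$ have codimension at least
\[
r_a+r_{c+1}-(r_e-1+r_{a-e}+r_{c+1-e})=2ce-\tfrac32e(e-1)\ge3r_{e-1}.
\]
The kernel of multiplication by $h$ from $R_{a-1}$ to $(R/(qu,qv))_j$ is
\[
\{q'f: f\in R_{e-1},\ h'f\in(u,v)\}.
\]
If its dimension is $\kappa$, then $\lambda$ is subject to $3(r_{a-1}-\kappa)$ independent linear conditions. Now $\kappa\le r_{e-1}$, and equality forces $h$ to vanish at the point $u=v=0$, which is a further condition on $u,v$. In either case the total codimension exceeds $3r_{a-1}$.

\smallskip
C. Here $c-2\ge n$. Repeat the parametrization in the proof of Theorem~\ref{main} for $a=c-2$, replacing $(u,v)$ by the ideal $L$ of a set $W$ of four points in the plane $z=1$, exactly three of them collinear. The Hilbert function of $R/L$ is $(1,3,4,4,\dots)$, so Lemmas~\ref{sequence} and~\ref{exist} apply. Such sets depend on seven parameters, against eight for a pencil of conics. We obtain a non-empty family of algebras in $\Levalg(H(c))$, with a parameter space of dimension
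\[
\dim Y_{c-2}-1=\dim Y_{c-1}+2.
\]
The algebra determines the parameters: $I_{c+1}=qL_3$ gives $\langle q\rangle$ and $W$, since $L_3$ cuts out $W$; then $I_{c+2}$ gives $\langle\bar h\rangle$, and $I_j$ gives $\langle\lambda\rangle$. Every conic through $W$ contains the line through the three collinear points. So $I_c=qL_2$ has a greatest common divisor of degree $c-1$, and the family lies in $\F_{c-1}$. Finally, a component containing $\F_{c-1}$ would contain $\F_{c-1}^\circ$, and so would be $Y_{c-1}$.
\end{proof}

\begin{thebibliography}{MMN}

\bibitem[Bj]{Bj} M.~Boij, \emph{Components of the space parametrizing graded Gorenstein Artin algebras with a given Hilbert function}, Pacific J. Math. 187 (1999), 1--11.

\bibitem[BI]{BI} M.~Boij and A.~Iarrobino, \emph{Reducible family of height three level algebras}, J. Algebra 321 (2009), 86--104; arXiv:0707.2148. Numbering refers to the arXiv version.

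\bibitem[ChGe]{ChGe} J.~V.~Chipalkatti and A.~V.~Geramita, \emph{On parameter spaces for Artin level algebras}, Michigan Math. J. 51 (2003); arXiv:math/0204017.

\bibitem[Di]{Di} S.~J.~Diesel, \emph{Irreducibility and dimension theorems for families of height 3 Gorenstein algebras}, Pacific J. Math. 172 (1996), 365--397.

\bibitem[Fl]{Fl} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962), 10--16.

\bibitem[Ha]{Ha} J.~Harris, \emph{The genus of space curves}, Math. Ann. 249 (1980), 191--204.

\bibitem[IK]{IK} A.~Iarrobino and V.~Kanev, \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[Kle]{Kle} J.~O.~Kleppe, \emph{Families of Artinian and one-dimensional algebras}, J. Algebra 311 (2007); arXiv:math/0601477.

\bibitem[MMN]{MMN} J.~Migliore, R.~Mir\'o-Roig and U.~Nagel, \emph{Minimal resolution of relatively compressed level algebras}, J. Algebra 284 (2005); arXiv:math/0403045.

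\end{thebibliography}
\end{document}
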